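# The Cantor part of local functionals on BV and BD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove complete integral representation theorems for lower semicontinuous local functionals with linear growth on $BV(\Omega;\mathbb R^k)$ and $BD(\Omega)$. We assume neither convexity nor any continuity in the space variable. Apart from a single singular measure depending only on the functional, the Cantor part has a positively 1‑homogeneous Borel density. In $BV$ this density is the slope at the origin of the surface density. In $BD$ it is not determined by the bulk and surface densities. We apply the results to Γ‑limits of heterogeneous energies and to cohesive structured deformations.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set. Let $(X,\mathcal D)$ be either $(BV(\Omega;\mathbb R^k),D)$ or, with $d\ge2$, $(BD(\Omega),E)$, where $E$ is the symmetrised derivative. We consider functionals that assign to each $u\in X$ a finite Borel measure $F(u)=F(u,\cdot)$ and satisfy the following.

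* **(H1)** $F(u,A)=F(v,A)$ if $A$ is open and $u=v$ a.e. in $A$.
* **(H2)** $F(\cdot,A)$ is $L^1$‑lower semicontinuous for every open $A$.
* **(H3)** $\alpha|\mathcal Du|\le F(u)\le\beta(\mathcal L^d+|\mathcal Du|)$, with $\alpha,\beta>0$.
* **(H4)** In $BV$: $F(u+b)\le F(u)+\omega(|b|)(\mathcal L^d+|Du|)$ for all $b\in\mathbb R^k$, where $\omega$ is bounded, continuous and nondecreasing, and $\omega(0)=0$. In $BD$: $F$ is invariant under adding infinitesimal rigid motions, and we put $\omega=0$.

Bouchitté, Fonseca and Mascarenhas [BFM, Theorem 3.7] proved in $BV$ that
$$F(u)=f(x,u,\nabla u)\,\mathcal L^d+g(x,u^+,u^-,\nu_u)\,\mathcal H^{d-1}\llcorner J_u+F^c(u),\qquad F^c(u)\ll|\mathcal D^cu|. \tag{1.1}$$
For $BD$ see [ET, CFV, DD2]. The Borel functions $f,g$ are given by cell formulas. In particular,
$$g(x,p,q,\nu)=\limsup_{r\to0}r^{1-d}\inf\{F(v,Q_\nu(x,r)):\ v=u_{x,p,q,\nu}\text{ on }\partial Q_\nu(x,r)\}. \tag{1.2}$$
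Here $Q_\nu(x,r)$ is a cube of centre $x$ and side $r$ with two faces normal to $\nu$. The function $u_{x,p,q,\nu}(y)$ equals $p$ if $(y-x)\cdot\nu>0$ and $q$ otherwise.

### Previous results

The remaining problem is to represent $F^c$. To our knowledge, the best results are these.

* If $F$ is uniformly continuous under translations of $x$, then $F^c$ is represented by the recession function $f^\infty$. See [BFM, Theorem 3.12] for $BV$, and Caroccia, Focardi and Van Goethem [CFV] for $BD$.
* Without continuity in $x$, Bouchitté and Dal Maso [BD] treated convex functionals of scalar functions. Bouchitté and Buttazzo [BB] treated functionals on measures, which corresponds to $d=1$. An auxiliary measure appears in both works.
* For Γ‑limits, $F^c$ has been identified when the limit bulk density is independent of $x$, under further quantitative assumptions [CDSZ, DD1, DD2]. About general Γ‑limits, [CDSZ] remarks that without additional assumptions one cannot expect an integral form.
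* For cohesive structured deformations, Donati and Friedrich [DF] represent the bulk and jump parts of abstract functionals. They obtain the Cantor part for relaxed energies with $x$‑independent densities and bulk exponent $p>1$.

### New results

A *Cantor measure* is a finite measure that is singular to $\mathcal L^d$ and vanishes on sets of finite $\mathcal H^{d-1}$ measure. Every $|\mathcal D^cu|$ is one [AFP, ACD]. We write $d\sigma/d\lambda$ for the density of the part of $\sigma$ that is absolutely continuous with respect to $\lambda$. Given $\mu$, we write $\mathcal D^\perp u$ for the part of $\mathcal D^cu$ singular to $\mu$. The approximate limit of $u$ is $\tilde u$. Set
$$g^0(x,s,a,\nu)=\limsup_{t\downarrow0}\frac{g(x,s+ta,s,\nu)}t .$$

**Theorem A.** *Let $F$ satisfy (H1)–(H4) on $BV(\Omega;\mathbb R^k)$. There are a Cantor measure $\mu$, a Borel unit vector field $\nu_\mu$ and a Borel function $\varphi(x,s,a)$ such that, for every $u$,*
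$$F^c(u)=\varphi(x,\tilde u,a_u)\,\mu+g^0(x,\tilde u,b_u,n_u)\,|D^\perp u|, \tag{1.3}$$
*where $dDu/d\mu=a_u\otimes\nu_\mu$ and $dD^\perp u/d|D^\perp u|=b_u\otimes n_u$ with $|n_u|=1$. For $\mu$‑a.e. $x$, the function $\varphi$ is continuous in $(s,a)$ and convex in $a$, with recession function $g^0(x,s,\cdot,\nu_\mu(x))$.*

**Theorem B.** *Let $F$ satisfy (H1)–(H4) on $BD(\Omega)$. There are a Cantor measure $\mu$, a Borel function $\varphi(x,\xi)$ Lipschitz in $\xi$, and a bounded Borel function $h$ such that, for every $u$,*
$$F^c(u)=\varphi\Big(x,\frac{dEu}{d\mu}\Big)\mu+h\Big(x,\frac{dE^\perp u}{d|E^\perp u|}\Big)|E^\perp u|. \tag{1.4}$$

When $\omega=0$, the proofs show that one can take $\mu=0$ if and only if $F^c(2u)\le2F^c(u)$ for all $u$. Section 9 shows that $\mu$ cannot be omitted, that (H4) cannot be dropped from Theorem A, and that $h$ in Theorem B is not determined by $f$ and $g$.

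Theorem B applies, after adding a multiple of $\mathcal L^d$, to every Γ‑limit in the compactness theorem of [DD2]. In $BV$ we obtain the following.

**Corollary C.** *On $SBV$ let*
$$\mathcal E_n(u,A)=\int_Af_n(x,\nabla u)\,dx+\int_{J_u\cap A}g_n(x,[u],\nu_u)\,d\mathcal H^{d-1},$$
*with $c|\xi|\le f_n\le C(1+|\xi|)$ and $c|\zeta|\le g_n\le C|\zeta|$. Suppose that for every $\varepsilon>0$ there are $C_\varepsilon,\delta_\varepsilon>0$ such that, for all $n$,*
$$f_n(x,2\xi)\le2f_n(x,\xi)+\varepsilon|\xi|+C_\varepsilon,\qquad g_n(x,2\zeta,\nu)\le2g_n(x,\zeta,\nu)+\varepsilon|\zeta|\quad\text{if }|\zeta|\le\delta_\varepsilon. \tag{1.5}$$
*Let $F$ satisfy (H1)–(H4) and be the $L^1$ Γ‑limit of $\mathcal E_n$ on every ball. Then (1.3) holds with $\mu=0$.*

The hypotheses of [CDSZ] imply (1.5). Hence all the subsequential Γ‑limits found there are integral functionals.

Next recall the class $\mathfrak F^p_\star$ of [DF], for $p\ge1$. Put
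$$\mathcal V(u)=\sum_i\big(|\nabla u_i|\mathcal L^d+|D^cu_i|+(|[u_i]|\wedge1)\mathcal H^{d-1}\llcorner J_{u_i}\big).$$
The space $GBV_\star$ consists of the maps with components in $GBV$ and $\mathcal V(u)$ finite. The class $\mathfrak F^p_\star$ consists of the local measure‑valued functionals $\mathcal F(u,G)$ on $GBV_\star\times L^p$ with two further properties:

* they are lower semicontinuous for convergence in measure of $u$ and weak convergence of $G$ (weak* convergence of measures if $p=1$);
* they lie between $\alpha(\mathcal V(u)+|G|^p\mathcal L^d)$ and $\beta(\mathcal V(u)+(1+|G|^p)\mathcal L^d)$.

By [DF], their bulk and jump parts have densities $f_{\rm bulk}$ and $f_{\rm surf}$ given by cell formulas.

**Corollary D.** *If $\mathcal F\in\mathfrak F_\star^p$ is invariant under adding constants to $u$, then $\mathcal F^c(u,G)$ is independent of $G$ and has the form (1.3), with $g=f_{\rm surf}$.*

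*For the relaxed energy $I^p_\star$ of [DF], under their assumptions $(\Psi1)$–$(\Psi4)$ and $(\gamma1)$–$(\gamma4)$ alone, one can take $\mu=0$ if $p>1$. The same holds for $p=1$ if $\Psi$ satisfies the first inequality in (1.5).*

## 2. A Lipschitz estimate

We use three elementary facts. An inequality between Radon measures can be checked on open sets, or on balls. By (H1) and a cut‑off, (H2) holds for $L^1_{\rm loc}(A)$ convergence. Finally, if $v_n\to v$ and $F(v_n)\le\sigma_n\rightharpoonup^*\sigma$, then $F(v)\le\sigma$.

Write $|w|^*=|\tilde w|$ at Lebesgue points of $w$, and $|w|^*=\|w\|_\infty\in[0,\infty]$ elsewhere.

**Lemma 1.** *There is $L=L(d,k,\beta)$ such that, for all $u,v\in X$,*
$$F(v)\le F(u)+L|\mathcal D(v-u)|+\omega(|v-u|^*)(\mathcal L^d+|\mathcal Du|).$$

*Proof.* We use piecewise constant approximation, as is customary for structured deformations. Let $w=v-u$, and let $A'\Subset A$ be open. Take cubic grids of mesh $\ell\to0$ whose skeletons are null for $|\mathcal Du|+|\mathcal Dv|$. On each cube meeting $A'$, let $z_\ell$ be the projection of $w$ onto the constants (in $BV$) or the rigid motions (in $BD$). Put $z_\ell=0$ elsewhere.

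The Poincaré and trace inequalities on cubes give $z_\ell\to w$ in $L^1(A')$ and $|\mathcal Dz_\ell|(A')\le C|\mathcal Dw|(A)$. Use (H1) and (H4) in the open cubes, and (H3) on the skeleton:
$$F(u+z_\ell,A')\le F(u,A)+\int_{A'}\omega(|z_\ell|)\,d(\mathcal L^d+|\mathcal Du|)+C\beta|\mathcal Dw|(A).$$
In $BV$ we have $\limsup|z_\ell|\le|w|^*$ pointwise. Let $\ell\to0$, using (H2) and Fatou's lemma, and then let $A'\uparrow A$. ∎

In $BV$, add $u_{x,p'-p,q'-q,\nu}$ to an almost optimal competitor in (1.2). Lemma 1 and (H3) give
$$g(x,p',q',\nu)\le g(x,p,q,\nu)+L|(p'-q')-(p-q)|+C|p-q|\,\omega(|p-p'|\vee|q-q'|). \tag{2.1}$$
Also $0\le g\le\beta|p-q|$. Thus $g^0$ is Borel, continuous in $(s,a)$, and positively 1‑homogeneous in $a$.

The proof of Theorem A uses only these properties of $g$ and the fact that $g$ represents the jump part. It makes no other use of the lower bound in (H3).

## 3. Densities in BV

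Fix a bounded scalar $w\in BV(\Omega)$. Put
$$\lambda=|D^cw|,\qquad\nu_w=\frac{dDw}{d|Dw|},\qquad\sigma=\mathcal L^d+|Dw|-\lambda,$$
so that $\sigma\perp\lambda$. For $a,b\in\mathbb Q^k$ define
$$\varphi_w(x,b+a\tilde w(x),a)=\frac{dF(b+aw)}{d\lambda}(x).$$
By Lemma 1, for $\lambda$‑a.e. $x$ this extends continuously to $\mathbb R^k\times\mathbb R^k$. The extension is Borel, vanishes for $a=0$, and satisfies
$$\varphi_w(x,s',a')\le\varphi_w(x,s,a)+L|a-a'|+|a|\,\omega(|s-s'|). \tag{3.1}$$

Alberti's theorem [A2] states that the polar of the singular part of a $BV$ derivative has rank one. Apply it to $(u,w)$, for any $u\in BV(\Omega;\mathbb R^k)$. It gives $dDu/d\lambda=a_u\otimes\nu_w$ for some $a_u$. Comparing $u$ with the countably many maps $b+aw$ by Lemma 1, we obtain
$$\frac{dF(u)}{d\lambda}=\varphi_w(x,\tilde u,a_u). \tag{3.2}$$

**Lemma 2.** *For $\lambda$‑a.e. $x$ and all $s$, the function $\varphi_w(x,s,\cdot)$ is convex. Its recession function $\varphi_w^\infty(x,s,\cdot)$ equals $g^0(x,s,\cdot,\nu_w(x))$.*

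*Proof.* By continuity it suffices to use rational parameters. Let $A$ be open and $W_r=\{w>r\}$. We use the coarea formula and two standard consequences [AFP, Chapter 3].

* The measure $\lambda$ vanishes on $\tilde w^{-1}(N)$ whenever $\mathcal L^1(N)=0$.
* For a.e. $r$ and $\mathcal H^{d-1}$‑a.e. $x\in\partial^*W_r$, the inner normal is $\nu_w(x)$, and either $x\in J_w$ or $\tilde w(x)=r$.

*Convexity.* This is the classical zig‑zag argument, performed along the level sets of $w$. Let $a=(a_0+a_1)/2$. Let $\gamma_n(0)=b$, and let $\gamma_n'$ alternate between $a_0$ and $a_1$ on intervals of length $1/n$. Then $\gamma_n(w)\to b+aw$ uniformly.

By the first fact, the indicators of the sets where $\tilde w$ lies in an interval of either type converge weakly* to $1/2$ in $L^\infty(\lambda)$. The chain rule, (3.2) and (H2) give
$$F(b+aw,A)\le\frac12\sum_{i=0,1}\int_A\varphi_w(x,b+a\tilde w,a_i)\,d\lambda+C\sigma(A).$$
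Taking densities with respect to $\lambda$ gives midpoint convexity, hence convexity.

*Proof that $\varphi_w^\infty\le g^0$.* For $0<\tau<t$ let $w_{t,\tau}=\tau+t\lfloor(w-\tau)/t\rfloor$. For a.e. $\tau$ this is a piecewise constant $BV$ function. Its traces on $\partial^*W_r\setminus J_w$, for $r\in\tau+t\mathbb Z$, are $r$ and $r-t$. Use (1.1) on these sets and (H3) elsewhere, and average in $\tau$. By the coarea formula, some $\tau$ satisfies
$$F(b+aw_{t,\tau},A)\le\int_A\frac{g(x,b+a\tilde w,b+a\tilde w-ta,\nu_w)}t\,d\lambda+C\sigma(A).$$
Let $t\to0$. By (H2), (2.1) and Fatou's lemma, $\varphi_w(x,s,a)\le g^0(x,s,a,\nu_w)$. Since $g^0$ is homogeneous, the same bound holds for $\varphi_w^\infty$.

*Proof that $g^0\le\varphi_w^\infty$.* Fix $s,a$ and $t>0$. Let $T_{r,\varepsilon}=\varepsilon^{-1}\min\{(w-r)^+,\varepsilon\}$. Then $T_{r,\varepsilon}\to\chi_{W_r}$ as $\varepsilon\to0$, and $\int_{\mathbb R}|DT_{r,\varepsilon}|\,dr=|Dw|$. By (3.1), (3.2) and convexity,
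$$\frac{dF(s+taT_{r,\varepsilon})}{d\lambda}\le\frac t\varepsilon\chi_{\{r<\tilde w<r+\varepsilon\}}\big(\varphi_w^\infty(x,s,a)+|a|\omega(t|a|)\big).$$
Bound the rest of this measure by (H3), and integrate over $|r|\le\|w\|_\infty$. The coarea formula, (H2) and Fatou's lemma give
$$\int_Ag(x,s+ta,s,\nu_w)\,d\lambda\le\int F(s+ta\chi_{W_r},A)\,dr\le t\int_A\big(\varphi_w^\infty(x,s,a)+|a|\omega(t|a|)\big)d\lambda+C\sigma(A).$$
Take densities with respect to $\lambda$, divide by $t$, and let $t\to0$. ∎

## 4. One exceptional measure suffices

For $u\in BD(\Omega)$ and $t\ge0$ let $\varphi_u(x,t)=dF(tu)/d|E^cu|\,(x)$. By Lemma 1 we can choose it $L$‑Lipschitz in $t$, with $\varphi_u(x,0)=0$.

A *defect* is a nonzero measure of the following form, where $\eta>0$ is rational and $K$ is a Lebesgue null Borel set.

* In $BV$: $|D^cw|\llcorner K$, where $\varphi_w(x,s,2a)\ge2\varphi_w(x,s,a)+\eta|a|$ on $K$ for some rational $s$ and $a\neq0$.
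* In $BD$: $|E^cu|\llcorner K$, where $\varphi_u(x,2)\ge2\varphi_u(x,1)+\eta$ on $K$.

**Proposition 3.** *Every family of mutually singular defects is countable.*

*Proof.* Given a defect, fix a rational $\kappa\in(0,1)$ with $8(L+2)\kappa<\eta$. We first attach a function $v$ to the defect.

In $BD$ put $v=u$, $s=0$, $\delta=\infty$ and $K'=K$. In $BV$ choose a rational $\delta>0$ with $\omega(2\delta)\le\kappa$. Choose $r$ such that the defect charges $K'=K\cap\{r<\tilde w<r+\delta/|a|\}$, and put $v=a\min\{(w-r)^+,\delta/|a|\}$.

In both cases $\|v\|_\infty\le\delta$ and, using (3.1) and (3.2) in $BV$,
$$F(s+2v)\ge2F(s+v)+(\eta-4\kappa)|\mathcal Dv|\quad\text{on }K'.$$
Differentiate at a typical point of $K'$, and approximate a small ball from inside. We find a ball $B\subset\Omega$ with rational centre and radius, and rational numbers $m,q$, such that
$$|\mathcal Dv|(B)<m,\qquad(\mathcal L^d+|\mathcal Dv|)(B\setminus K')<\kappa m,$$
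$$F(s+v,B)<q,\qquad F(s+2v,B)>2q+\eta m/4.$$

If the family were uncountable, uncountably many members would share the data $(s,\eta,\kappa,\delta,B,m,q)$. Since $L^1$ is separable, the function $v$ of one of these members is a limit of functions $v_n$ attached to distinct ones.

By mutual singularity, $B$ splits into Borel sets $S,S'$ with $|\mathcal Dv_{n+1}|(S)<\kappa m$ and $|\mathcal Dv_n|(S')<\kappa m$. Use Lemma 1 to compare $s+v_n+v_{n+1}$ with $s+v_n$ on $S$, and with $s+v_{n+1}$ on $S'$. This gives
$$F(s+v_n+v_{n+1},B)\le2q+2(L+2)\kappa m\le2q+\eta m/4.$$
Since $v_n+v_{n+1}\to2v$, this contradicts (H2). ∎

Choose a maximal family of mutually singular defects. Let $\mu$ be a sum of positive multiples of its members, with finite total mass. Then $\mu$ is a Cantor measure, and no defect is singular to $\mu$. By continuity in the parameters,
$$\varphi_w(x,s,2a)\le2\varphi_w(x,s,a)\quad\text{for all }s,a,\text{ for }|D^\perp w|\text{-a.e. }x, \tag{4.1}$$
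$$\varphi_u(x,2t)\le2\varphi_u(x,t)\quad\text{for all }t\ge0,\text{ for }|E^\perp u|\text{-a.e. }x. \tag{4.2}$$
If there are no defects, then $\mu=0$.

**Proof of Theorem A.** Write $\mu=\sum_i|D^cw_i|\llcorner K_i$ with disjoint $K_i$, absorbing the weights into the functions $w_i$. On $K_i$ put $\nu_\mu=\nu_{w_i}$ and $\varphi=\varphi_{w_i}$. Then (3.2) gives the first term of (1.3), and Lemma 2 gives the properties of $\varphi$.

A convex function that vanishes at $0$ and satisfies (4.1) is positively 1‑homogeneous. So Lemma 2 gives $\varphi_w(x,s,a)=g^0(x,s,a,\nu_w)$ for $|D^\perp w|$‑a.e. $x$.

Let $w$ range over the truncations at integer levels of the components of $u$. A set that is null for all these $|D^\perp w|$ is null for $|D^\perp u|$. Thus (3.2) gives the second term of (1.3). Using $-w$ as well shows that the choice of sign of $(b_u,n_u)$ is irrelevant. ∎

## 5. Blow‑ups in BD

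The coarea formula and truncations are not available in $BD$. We instead blow up the function and the functional together.

### Rescaled functionals

Given $x\in\Omega$ and $r,m>0$, rescale functions, measures and $F$ by
$$\hat v(y)=\frac{r^{d-1}}mv(x+ry),\qquad\hat\sigma(B)=\frac{\sigma(x+rB)}m,\qquad\hat F(\hat v)=\widehat{F(v)}.$$
Then $E\hat v=\widehat{Ev}$. A subscript $n$ denotes rescaling by $(x_n,r_n,m_n)$.

**Lemma 4.** *Suppose $x_n\to x_0\in\Omega$, $r_n\to0$ and $r_n^d/m_n\to0$. Along a subsequence, $F_n$ Γ‑converges to a measure‑valued functional $F_0$ on $BD_{\rm loc}(\mathbb R^d)$. It satisfies (H1), (H2), (H4) and $\alpha|Ev|\le F_0(v)\le\beta|Ev|$. For bounded open $A$:*

*(a) If $v_n\to v$ in $L^1_{\rm loc}$, then $F_0(v,A)\le\liminf F_n(v_n,A)$.*

*(b) Suppose $z_n\to v$ in $L^1_{\rm loc}$, $|Ez_n|\rightharpoonup^*\sigma$ and $\sigma(\partial A)=0$. Then there are $v_n\to v$, with $v_n-z_n$ compactly supported in $A$, such that $\limsup F_n(v_n,A)\le F_0(v,A)$.*

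*Proof.* We have $\alpha|Ev|\le F_n(v)\le\beta|Ev|+o(1)\mathcal L^d$. Let $A'\Subset A$ and $A''$ be bounded open sets, and let $\varepsilon>0$. Averaging over cut‑offs with disjoint transition layers gives a cut‑off $\chi$ between $A'$ and $A$ with
$$F_n(\chi v+(1-\chi)z,A'\cup A'')\le(1+\varepsilon)\big(F_n(v,A)+F_n(z,A'')\big)+C\|v-z\|_{L^1(A\cap A'')}+\varepsilon.$$
The constant $C$ is independent of $n,v,z$. This is the fundamental estimate. The existence and properties of $F_0$, and (a), follow by the localisation method [DM, Chapters 16 and 18]; see also [DD2, Theorem 4.1].

For (b), join a recovery sequence to $z_n$ by this estimate. Take for $A''$ a boundary layer of $A$ whose closure has $\sigma$‑measure less than $\varepsilon$, with $A'\cup A''=A$. Then let $\varepsilon\to0$ diagonally. ∎

In particular, Lemma 1 applies to $F_0$.

### Good sets

Fix $u\in BD(\Omega)$. Put $\lambda=|E^cu|$ and $P=dEu/d\lambda$. By De Philippis and Rindler [DR1], $P(x)$ is a symmetrised tensor product for $\lambda$‑a.e. $x$. Define
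$$\operatorname{gain}(v,B)=\sup\{F(v,B)-F(v+\psi,B):\psi\in BD(\Omega),\ \operatorname{spt}\psi\Subset B\}.$$
For open balls, this is lower semicontinuous in the centre and radius.

For $\lambda$‑a.e. $x$ and every rational $t\ge0$, the quantities
$$r^d,\quad|Eu-P(x)\lambda|(B_r(x)),\quad|F(tu)-\varphi_u(x,t)\lambda|(B_r(x)),\quad\operatorname{gain}(tu,B_r(x)) \tag{5.1}$$
are $o(\lambda(B_r(x)))$ as $r\to0$. For the first three this is Besicovitch's theorem.

For the last we argue as in [BFM]. If the assertion failed, the Vitali–Besicovitch covering theorem would give $c>0$ with the following property. For each $\delta>0$ there are finitely many disjoint balls $B_i$ of radius less than $\delta$, and perturbations $\psi_i$ supported in them, that lower the energy by at least $c$ in total. By (H3),
$$\|\psi_i\|_{L^1}\le C\delta|E\psi_i|(B_i)\le C\delta F(tu,B_i).$$
Hence $tu+\sum\psi_i\to tu$ as $\delta\to0$, contradicting (H2).

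Call a compact set $K\subset\Omega$ *good* if, on $K$:

* $P$ is continuous and is a symmetrised tensor product;
* for each rational $t$, the function $\varphi_u(\cdot,t)$ is continuous and the limits in (5.1) are uniform.

By the theorems of Lusin and Egorov, good sets exhaust $\lambda$.

A *blow‑up sequence* at $x_0\in K$ is a sequence $(x_n,r_n,m_n)$ with $x_n\to x_0$, $r_n\to0$, $\operatorname{dist}(x_n,K)=O(r_n)$, and $\lambda_n$ locally bounded. By (5.1), $r_n^d/m_n\to0$. Pass to a subsequence and add rigid motions to $u_n$, so that
$$\lambda_n\rightharpoonup^*\lambda_0,\qquad u_n\to u_0\text{ in }L^1_{\rm loc},\qquad F_n\to F_0.$$

When $x_0$ is fixed, write $\phi=\varphi_u(x_0,\cdot)$ and $P=P(x_0)=c_P\,a\odot b$, with $|a|=|b|=1$. For a Radon measure $\pi$ on $\mathbb R$ with a primitive $\Pi$, put
$$\pi^b=\int\mathcal H^{d-1}\llcorner\{y\cdot b=z\}\,d\pi(z),\qquad S^b_\pi(y)=c_P\,\Pi(y\cdot b)\,a.$$
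Then $ES^b_\pi=P\pi^b$. Define $\pi^a$ and $S^a_\pi$ symmetrically.

**Lemma 5.** *Every such limit has the following properties.*

*(i) $Eu_0=P\lambda_0$. For $t\ge0$, we have $F_0(tu_0)=\phi(t)\lambda_0$, and $tu_0$ minimises $F_0$ under compactly supported perturbations.*

*(ii) If $dEv/d\lambda_0=\rho P$ with $\rho\ge0$, then $dF_0(v)/d\lambda_0=\phi(\rho)$.*

*(iii) $\lambda_0=\pi_1^a+\pi_2^b$ with $\pi_1,\pi_2\ge0$, where $\pi_1=0$ if $a\parallel b$.*

*Proof.* (i) By Lemma 1 we may take $t$ rational. By (5.1), both $Eu_n-P\lambda_n$ and $F_n(tu_n)-\phi(t)\lambda_n$ tend to zero locally in total variation. So $Eu_0=P\lambda_0$, and Lemma 4(a) gives $F_0(tu_0)\le\phi(t)\lambda_0$.

Let $\psi$ be compactly supported in a ball $B$ with $\lambda_0(\partial B)=0$. Apply Lemma 4(b), along a subsequence, with $z_n=tu_n+\psi$. The rescaled gain tends to zero, so
$$\phi(t)\lambda_0(B)=\lim F_n(tu_n,B)\le F_0(tu_0+\psi,B).$$
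This proves (i).

(ii) Compare $v$ with $tu_0$, for rational $t$, by Lemma 1.

(iii) We use the rigidity theorem [DR2, Theorem 2.10], in the form stated in [CFV, Section 3.3]. It says that a solution of $Eu_0=P|Eu_0|$ on $\mathbb R^d$ equals $S^a_{\pi_1}+S^b_{\pi_2}$ plus a rigid motion, with only one of the two terms if $a\parallel b$. Here $\pi_1,\pi_2$ are signed.

If $a\nparallel b$, test $\lambda_0\ge0$ with product functions. This gives $\int p\,d\pi_1+\int q\,d\pi_2\ge0$ for all probability densities $p,q\in C_c(\mathbb R)$. So $c=\inf_p\int p\,d\pi_1$ is finite. Replace $\pi_1,\pi_2$ by the nonnegative measures $\pi_1-c\mathcal L^1$ and $\pi_2+c\mathcal L^1$. ∎

**Lemma 6.** *If $\phi$ is not convex, then each of $\pi_1,\pi_2$ is zero or a multiple of a Dirac mass.*

*Proof.* Let $f_t$ be the Lebesgue density of $F_0(S^b_{t\mathcal L^1})$. Let $\pi$ have a density that alternates between $t_1$ and $t_2$ on intervals of length $1/n$. By Lemma 1, the density of $F_0(S_\pi^b)$ is $f_{t_i}$ on the corresponding slabs. Letting $n\to\infty$ gives $2f_{(t_1+t_2)/2}\le f_{t_1}+f_{t_2}$ a.e.

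Where $\rho_0=d\lambda_0/d\mathcal L^d$ is positive, Lemma 5(ii) gives $f_t=\rho_0\phi(t/\rho_0)$. Since $\phi$ is not convex, $\rho_0=0$ a.e. So $\pi_1,\pi_2$ are singular, and therefore $\pi_1^a\perp\pi_2^b$.

Suppose that $\pi_2$ gives masses $m_1,m_2>0$ to disjoint bounded intervals $I_1,I_2$. For $t_1,t_2\ge0$ put
$$t=\frac{m_1t_1+m_2t_2}{m_1+m_2},\qquad\pi=\sum_i(t_i-t)\,\pi_2\llcorner I_i.$$
As $\pi$ has total mass zero, we can take $S_\pi^b$ supported in a slab. Perturb $tu_0$ by the restriction of $S_\pi^b$ to the cylinder of radius $R$ with axis $\mathbb Rb$. Use Lemma 5(ii) inside the cylinder and Lemma 1 on its boundary. Minimality gives
$$0\le R^{d-1}\sum_im_i\big(\phi(t_i)-\phi(t)\big)+O(R^{d-2}).$$
Let $R\to\infty$. The continuous function $\phi$ then satisfies the convexity inequality with one fixed weight in $(0,1)$, so it is convex. This is a contradiction. The same argument applies to $\pi_1$. ∎

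## 6. Monotonicity of the Cantor density in BD

A jump energy can be strictly concave in the opening. The next proposition excludes this behaviour for the Cantor part, even at points where every blow‑up looks like a jump. The proof follows the apparent jump surface down through the scales by a stopping‑time construction, until its opening has dropped by a prescribed factor.

**Proposition 7.** *For $\lambda$‑a.e. $x_0$, the function $t\mapsto\varphi_u(x_0,t)/t$ is nondecreasing.*

*Proof.* Let $x_0$ be a $\lambda$‑density point of a good set $K$. Fix $t>0$ and $0<\tau<1$. We prove that $\phi(\tau t)\le\tau\phi(t)$. We may assume that $\phi$ is not convex.

**Step 1: normalisation.** Choose $r_n\in[1/n,1]$ that maximises $r^{-d}\lambda(B_r(x_0))$ up to a factor $2$. Then $r_n\to0$, and $(x_0,r_n,\lambda(B_{r_n}(x_0)))$ is a blow‑up sequence with $\lambda_0\neq0$. By Lemma 6, $\lambda_0$ is carried by one hyperplane or by two transversal ones.

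Make a fixed translation, dilation and rotation of the blow‑up variable, multiply $m_n$ by a constant, and exchange $a,b$ if necessary. We may then assume
$$b=e_d,\qquad P=\zeta\odot e_d,\qquad\lambda_0=\mathcal H^{d-1}\llcorner\{y_d=0\}\text{ in }(-2,2)^d.$$
The rescaled sets $K_n$ satisfy $\lambda_n(B_R\setminus K_n)\to0$ for every $R$.

Put $\Lambda=10d$. Let $\eta>0$ be small, and put $\varepsilon=\eta^3$. Constants $C$ below are independent of $\eta$ and $n$. For $p\in\mathbb R^d$ and $0<\ell\le1$, define a cube, a slab and a density:
$$\mathcal C(p,\ell)=p+(-\tfrac\ell2,\tfrac\ell2)^d,\qquad T(p,\ell)=p+[-\tfrac\ell2,\tfrac\ell2]^{d-1}\times[-\varepsilon\ell,\varepsilon\ell],\qquad\vartheta(p,\ell)=\frac{\lambda_n(T(p,\ell))}{\ell^{d-1}}.$$
Call $(p,\ell)$ *regular* if $|p|\le\Lambda$, $\vartheta(p,\ell)\ge\tau/2$, the slab $T(p,\ell)$ meets $K_n$, and
$$\lambda_n(B_s(p))\le\eta^{-1}s^{d-1}\quad\text{for }\ell\le s\le4\Lambda. \tag{6.1}$$

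**Step 2: regular pairs.** We claim that, for large $n$, every regular pair admits $c>0$ and $z\in\mathbb R$ with these properties.

1. $|z-p_d|\le\varepsilon\ell$ and $c\ge\vartheta(p,\ell)-\eta$.
2. If $|q-p|\le\Lambda\ell$ and $q_d=z$, then $\vartheta(q,\ell/2)\ge c-\eta$.
3. If $|q-p|\le\Lambda\ell$ and $\vartheta(q,\ell)\ge\tau/2$, then $|q_d-z|\le2\varepsilon\ell$.
4. Some $v$, equal to $\tau t\zeta\chi_{\{y_d>z\}}$ near $\partial\mathcal C(p,\ell)$, satisfies $F_n(v,\mathcal C(p,\ell))\le(c\,\phi(\tau t/c)+\eta)\ell^{d-1}$.

Suppose instead that regular pairs $(p_n,\ell_n)$ violate the claim along a subsequence. Rescale once more, by $(p_n,\ell_n,\ell_n^{d-1})$. The composite rescaling is a blow‑up sequence at $x_0$. Indeed, the slab meets $K_n$. The mass of $B_R$ is bounded by (6.1) when $R\ell_n\le4\Lambda$, and by local boundedness of $\lambda_n$ otherwise.

By Lemma 6, the limit measure is
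$$c\,\mathcal H^{d-1}\llcorner\{y_d=z_0\}+c'\,\mathcal H^{d-1}\llcorner\{y\cdot a=z_1\},$$
with $c'=0$ if $a\parallel e_d$. Its mass in $B_{4\Lambda}$ is at most $C/\eta$. By transversality, the second term gives mass at most $C\varepsilon/\eta<\eta$ to every slab $T(q,1)$ with $|q|\le\Lambda$. Since $\vartheta(p_n,\ell_n)\ge\tau/2$, we get $c>0$ and $|z_0|\le\varepsilon$.

Take this $c$, and $z=(p_n)_d+\ell_nz_0$. For large $n$, properties 1 and 3 follow from upper semicontinuity of mass on compact sets, and property 2 from lower semicontinuity on open sets. They hold uniformly in $q$ by compactness.

By Lemma 5(ii), the limit energy of $\tau t\zeta\chi_{\{y_d>z_0\}}$ in the unit cube is $c\,\phi(\tau t/c)$. So Lemma 4(b) gives property 4. This contradiction proves the claim.

**Step 3: the tree.** Fix a large $n$. We build a tree of dyadic subcubes $Q$ of $Q^0=[0,1)^{d-1}$. Each has a side $\ell_Q$, a height $z_Q$, and a point $p_Q=(\text{centre of }Q,z_Q)$. Start with $z_{Q^0}=0$, and proceed as follows.

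* If $(p_Q,\ell_Q)$ is not regular, $Q$ is a *bad leaf*.
* Otherwise let $c_Q,z_Q^*$ be given by Step 2. If $c_Q\le\tau$, then $Q$ is a *good leaf*.
* If $c_Q>\tau$, add all dyadic children of $Q$, each with height $z_Q^*$.

By Step 1 and property 2, every cube of the tree has $\vartheta(p_Q,\ell_Q)\ge\tau-\eta$. By property 1, good leaves satisfy
$$\tau-2\eta\le c_Q\le\tau. \tag{6.2}$$
Also by property 1, all heights $z,z^*$ attached to $Q$ or its descendants lie within $2\varepsilon\ell_Q$ of $z_Q$.

Touching cubes $Q,Q'$ of the tree with the same side $\ell$ satisfy
$$|z_Q-z_{Q'}|\le6\varepsilon\ell. \tag{6.3}$$
This follows by induction on the generation. The parents $\hat Q,\hat Q'$ are regular and coincide or touch, so $|p_{\hat Q}-p_{\hat Q'}|\le2\Lambda\ell$. Property 3 gives $|z_{\hat Q'}-z_Q|\le4\varepsilon\ell$, and property 1 gives $|z_{Q'}-z_{\hat Q'}|\le2\varepsilon\ell$.

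**Step 4: good leaves cover most of $Q^0$.** The slabs of the leaves have bounded overlap, and each has mass at least $\tau\ell_Q^{d-1}/2$. So the leaves whose slabs miss $K_n$ have total area at most $C\lambda_n(B_{2\Lambda}\setminus K_n)$. This is less than $\eta$ for large $n$.

Project $\lambda_n\llcorner B_{5\Lambda}$ onto $\mathbb R^{d-1}$. On a leaf where (6.1) fails, the Hardy–Littlewood maximal function of this projection exceeds $1/(C\eta)$. By the weak type estimate, such leaves have total area at most $C\eta$.

If $y'\in Q^0$ lies in no leaf, the points $p_Q$ with $Q\ni y'$ converge to a point above $y'$. This point lies in the set $Y\subset\overline B_\Lambda$ where the upper $(d-1)$‑density of $\lambda_n$ is at least $1/C$. By [AFP, Theorem 2.56],
$$\mathcal H^{d-1}(Y)\le C\lambda_n(Y)<\infty.$$
Since $\lambda_n$ is a Cantor measure, $\lambda_n(Y)=0$, and then $\mathcal H^{d-1}(Y)=0$. So almost every $y'$ lies in a leaf.

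Cutting the tree at a late generation therefore gives a finite partition of $Q^0$ in which the good leaves have total area at least $1-C\eta$.

**Step 5: the competitor.** Let $Z=z_Q^*$ on the good leaves of this partition, $Z=z_Q$ on its other cubes, and $Z=0$ outside $Q^0$. By Step 3, the values of $Z$ on touching cubes differ by at most $9\varepsilon$ times the larger side. Charging each interface to the larger cube gives $|DZ|(\mathbb R^{d-1})\le C\varepsilon$.

Let $v_n=\tau t\zeta\chi_{\{y_d>Z(y')\}}$, modified according to property 4 in the disjoint cubes $\mathcal C(p_Q,\ell_Q)$ over the good leaves. Put $O=(-\eta,1+\eta)^{d-1}\times(-1,1)$. By (6.2), the Lipschitz continuity of $\phi$, and (H3),
$$F_n(v_n,O)\le\tau\phi(t)+C\eta+o(1).$$
Outside a fixed compact subset of $O$ we have $v_n=\tau t\zeta\chi_{\{y_d>0\}}$. In $O$, this step function differs from $\tau tu_0$ by a rigid motion.

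By (H3) and compactness in $BD$, a subsequence of $v_n$ converges to some $v$. Lemmas 5(i) and 4(a) give
$$\phi(\tau t)\le F_0(\tau tu_0,O)\le F_0(v,O)\le\tau\phi(t)+C\eta.$$
Let $\eta\to0$. ∎

## 7. A Borel density in BD

**Proposition 8.** *Suppose in addition that $F(tu)=tF(u)$ for all $u$ and all $t>0$. Then there is a bounded Borel function $h$ such that $F^c(u)=h(x,dE^cu/d|E^cu|)\,|E^cu|$ for every $u$.*

*Proof.* The rescaled functional $F_{x,r}$ is now independent of $m$, and every limit $F_0$ is 1‑homogeneous. Let $U_1,U_2,\dots$ enumerate the closed rational balls. For a symmetrised tensor product $P$ with $|P|=1$, define
$$e_j(x,r,P)=\min_{\substack{\zeta\odot\nu=P\\|\nu|=1}}\ \max_{i\le j}\ \inf_v\ \frac{F_{x,r}(v,U_i)+j\|v-\zeta\chi_{\{y\cdot\nu>0\}}\|_{L^1(U_i)}}{\mathcal H^{d-1}(\nu^\perp\cap U_i)+1/j}.$$
Put $e_j=0$ if $x+rU_i\not\subset\Omega$ for some $i\le j$. If $P=c_Pa\odot b$, the admissible normals are $\pm a$ and $\pm b$.

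We have $0\le e_j\le\beta$. Each infimum is upper semicontinuous in $(x,\zeta,\nu)$, as one sees by fixing $v$ in the original variables. Its strict sublevel sets are therefore $\sigma$‑compact, and so are their images under $(x,\zeta,\nu)\mapsto(x,\zeta\odot\nu)$. Thus $e_j$ is Borel in $(x,P)$. Define
$$h(x,P)=\sup_j\limsup_{N\to\infty}\frac1N\sum_{i=1}^Ne_j(x,2^{-i},P). \tag{7.1}$$

Fix $u$, and write $\varphi_u(x,t)=t\theta(x)$. We show that $h(x,P(x))=\theta(x)$ for $\lambda$‑a.e. $x$. In a blow‑up, call the hyperplane $\{y\cdot b=z\}$ *$\kappa$‑cheap* if $F_0(S^b_{\delta_z})\le\kappa\,\delta_z^b$, where $\delta_z$ is the Dirac mass at $z$. We use the same term for hyperplanes normal to $a$.

**Step 1: $h\le\theta$.** Fix $x$ in a good set, $j\in\mathbb N$ and $\eta>0$. It suffices to show that
$$I=\{i:e_j(x,2^{-i},P(x))>\theta(x)+\eta\}$$
has density zero in $\mathbb N$. Put
$$\Delta_i=\log\frac{\lambda(B_{2^{-i}}(x))}{\lambda(B_{2^{-i-1}}(x))}\quad(i\ge0),\qquad\Delta_i=0\quad(i<0).$$
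Since $\lambda(B_r(x))\ge r^d$ for small $r$, we have $\sum_{i\le N}\Delta_i\le CN$ for $N\ge1$. By Chebyshev's inequality, all but $CN/M$ indices $i\in[1,N]$ satisfy
$$\Delta_{i+l}\le M2^{|l|}\quad\text{for all }l\in\mathbb Z.$$

Suppose $I$ has positive upper density. For large $M$, a sequence $i_n\to\infty$ in $I$ satisfies these bounds. With $r_n=2^{-i_n}$, the bounds make $(x,r_n,\lambda(B_{r_n}(x)))$ a blow‑up sequence with $0\in\operatorname{spt}\lambda_0$. By Lemma 5(iii) we may assume $0\in\operatorname{spt}\pi_2$.

Let $\pi$ be the normalised restriction of $\pi_2$ to $(-\delta,\delta)$. Lemma 5(ii) gives $F_0(S_\pi^b)=\theta(x)\pi^b$. Letting $\delta\to0$ shows that $b^\perp$ is $\theta(x)$‑cheap. Lemma 4(b) then gives $\limsup_ne_j(x,r_n,P(x))\le\theta(x)$. This contradicts $i_n\in I$.

**Step 2: if $h<\theta$, cheap hyperplanes carry mass.** Suppose that
$$h(x,P(x))<\kappa'<\kappa<\theta(x)$$
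on a good set $K$ with $\lambda(K)>0$. By Fatou's lemma, for each $j$ there are arbitrarily small $r_j$ with $\int_Ke_j(x,r_j,P(x))\,d\lambda<\kappa'\lambda(K)$. Choose $r_j\to0$ so that $K+r_jU_i\subset\Omega$ for $i\le j$. The sets
$$A_j=\{x\in K:e_j(x,r_j,P(x))\le\kappa\}$$
satisfy $\lambda(A_j)\ge(1-\kappa'/\kappa)\lambda(K)$.

Partition space into cubes of diameter $r_j/2$. Summing over these cubes gives, for $R\in\mathbb N$,
$$\int_{A_j}\frac{\lambda(B_{Rr_j}(x))}{\lambda(A_j\cap B_{r_j}(x))}\,d\lambda(x)\le CR^d\lambda(\Omega).$$
Sum in $R$ with weights $R^{-d-2}$. We find $x_j\in A_j$ such that $m_j=\lambda(A_j\cap B_{r_j}(x_j))$ is positive and $\lambda(B_{Rr_j}(x_j))\le CR^{d+2}m_j$ for all $R$. A subsequence of $(x_j,r_j,m_j)$ is a blow‑up sequence at some $x_0\in K$.

The rescalings of $\lambda\llcorner(A_j\cap B_{r_j}(x_j))$ converge, along a subsequence, to a probability measure $\sigma\le\lambda_0$. Each $\bar y\in\operatorname{spt}\sigma$ is a limit of points $y_j$ with $x_j+r_jy_j\in A_j$. Along a further subsequence, the minimising pairs in $e_j$ at these points converge to some $(\zeta,\nu)$ with $\zeta\odot\nu=P(x_0)$.

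For fixed $i$, almost optimal functions in the definition of $e_j$ converge in $L^1(U_i)$ to $\zeta\chi_{\{y\cdot\nu>0\}}$. Lemma 4(a) gives
$$F_0\big(\zeta\chi_{\{(y-\bar y)\cdot\nu>0\}},\ \bar y+\operatorname{int}U_i\big)\le\kappa\,\mathcal H^{d-1}(\nu^\perp\cap U_i)\quad\text{for all }i.$$
So $\bar y$ lies on a $\kappa$‑cheap hyperplane.

Let $T$ be the set of $z$ for which $\{y\cdot b=z\}$ is $\kappa$‑cheap. It is closed by (H2). Put $Y=\{y:y\cdot b\in T\}$. After exchanging $a,b$ if necessary, we have shown that $\lambda_0(Y)>0$.

**Step 3: contradiction.** Every finite measure $\pi\ge0$ carried by $T$ satisfies
$$F_0(S^b_\pi)\le\kappa\pi^b. \tag{7.2}$$
For finitely supported $\pi$ this follows from Lemma 1 and homogeneity. The general case follows by approximation and (H2).

If $\pi\le\pi_2$, Lemma 5(ii) gives $F_0(S^b_\pi)=\theta(x_0)\pi^b$. Since $\theta(x_0)>\kappa$, we conclude that $\pi_2(T)=0$. Hence $\pi_1^a(Y)>0$, and in particular $a\nparallel b$.

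Apply (7.2) to Lebesgue measure on bounded parts of $T$. Put $\chi=\kappa$ on $T$ and $\chi=\beta$ off $T$. By Lemma 1 and homogeneity, every $v$ with $Ev=\rho P\mathcal L^d$, $\rho\ge0$, satisfies
$$F_0(v)\le\chi(y\cdot b)\,\rho\,\mathcal L^d.$$
Take $v=S_\pi^a$, where $\pi$ runs through mollifications of $\pi_1$. In linear coordinates that include $y\cdot a$ and $y\cdot b$, the measures $\chi(y\cdot b)\pi^a$ are product measures. They therefore converge weakly* to $\chi(y\cdot b)\pi_1^a$. By Lemma 5(ii) and (H2),
$$\theta(x_0)\pi_1^a=F_0(S^a_{\pi_1})\le\chi(y\cdot b)\pi_1^a.$$
On $Y$ this gives $\theta(x_0)\le\kappa$, a contradiction. ∎

**Proof of Theorem B.** Let $H(u)$ be the least measure dominating $t^{-1}(F(tu)-\beta\mathcal L^d)$ for all $t>0$. Then $\alpha|Eu|\le H(u)\le\beta|Eu|$. The functional $H$ is 1‑homogeneous and satisfies (H1) and (H4). It also satisfies (H2), because
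$$H(u,A)=\sup\sum_it_i^{-1}\big(F(t_iu,A_i)-\beta\mathcal L^d(A_i)\big),$$
where the supremum runs over finite families of disjoint open sets $A_i\subset A$ and numbers $t_i>0$.

Let $h$ be the density of $H^c$ given by Proposition 8. For every $u$,
$$h(x,P(x))=\sup_{t>0}\varphi_u(x,t)/t\qquad|E^cu|\text{-a.e.}$$
By Proposition 7 and (4.2), the quotient $\varphi_u(x,t)/t$ is constant in $t$ for $|E^\perp u|$‑a.e. $x$. This gives the second term of (1.4).

For the first term, choose $u_i\in BD(\Omega)$ such that the functions $\xi_i=dEu_i/d\mu$ are dense in $\{dEu/d\mu:u\in BD(\Omega)\}\subset L^1(\mu)$. Put
$$\varphi(x,\xi)=\inf_i\Big(\frac{dF(u_i)}{d\mu}(x)+L|\xi-\xi_i(x)|\Big).$$
Lemma 1 and density give $dF(u)/d\mu=\varphi(x,dEu/d\mu)$ for every $u$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary C.** Here $F$ is invariant under adding constants. Given $\varepsilon>0$, choose $\delta>0$ with $\log(\delta_\varepsilon/4\delta)\ge1/\varepsilon$. Let $\|v\|_\infty\le\delta$, and let $u_n\to v$ be a recovery sequence in a ball $A$.

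By the coarea formula there is $r_n\in(2\delta,\delta_\varepsilon/2)$ with
$$r_n\operatorname{Per}(\{|u_n|>r_n\},A)\le\varepsilon|Du_n|(A).$$
The functions $v_n=u_n\chi_{\{|u_n|\le r_n\}}$ converge to $v$, and their jumps have size at most $\delta_\varepsilon$. By (1.5) and the growth bounds,
$$\mathcal E_n(2v_n,A)\le(2+C\varepsilon)\mathcal E_n(u_n,A)+(C+C_\varepsilon)\mathcal L^d(A).$$
Hence $F^c(2v)\le(2+C\varepsilon)F^c(v)$ whenever $\|v\|_\infty\le\delta$. The truncation at the start of the proof of Proposition 3 now shows that there are no defects. ∎

**Proof of Corollary D.** *Independence of $G$.* Let $N$ be a Lebesgue null set carrying $D^cu$. Take open sets $O_n\supset N$ with $\mathcal L^d(O_n)\to0$. Put $G_n=G'$ in $O_n$ and $G_n=G$ elsewhere. Then $G_n\to G$ in $L^p$, so
$$\mathcal F(u,G,A)\le\mathcal F(u,G',A)+\beta\mathcal V(u,A\setminus N)+\beta\int_A(1+|G|^p)\,dx.$$
Thus $\mathcal F^c(u,G)\le\mathcal F^c(u,G')$, and equality follows by symmetry.

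*Lipschitz estimate.* We claim that
$$|\mathcal F(u+w,G)-\mathcal F(u,G)|\le L\,\mathcal V(w)\qquad(u,w\in GBV_\star). \tag{8.1}$$
Repeat the proof of Lemma 1 with a uniformly random translate of the grid. On each cube, let $z_\ell$ be the value of $w$ at the centre, with $w$ extended by zero. One‑dimensional slicing, applied first to truncations, gives for $A''\Subset A$ and small $\ell$
$$\sum_i\int_{A''}|w_i(x+\ell e_j)-w_i(x)|\wedge1\,dx\le\ell\,\mathcal V(w,A),\qquad j=1,\dots,d.$$
So the expectation of $\mathcal V(z_\ell,A')$ is at most $d\,\mathcal V(w,A)$. The expectation of $\int_\Omega|z_\ell-w|\wedge1\,dx$ tends to zero, and the skeleton is almost surely $\mathcal V(u)$‑null. By Markov's inequality we can choose grids for which both quantities are at most three times their expectations. The proof of Lemma 1 then gives (8.1).

*Representation.* Adding step functions to competitors in the cell formula and using (8.1) shows that $f_{\rm surf}$ satisfies (2.1) with $\omega=0$. By the remark after (2.1), Theorem A applies to $\mathcal F(\cdot,0)$ on $BV$.

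For $u\in GBV_\star$, let $u^R\in BV$ be its componentwise truncation at level $R$. On $\{|\tilde u|<R\}$ we have $D^cu=D^cu^R$ and $D^c(u-u^R)=0$. So (8.1) gives $\mathcal F^c(u,0)=\mathcal F^c(u^R,0)$ there. Let $R\to\infty$ to obtain (1.3).

*The relaxed energy.* By definition, $I^p_\star(u,G,A)$ is the least lower limit of
$$\mathcal E(u_n,A)=\int_A\Psi(x,\nabla u_n)\,dx+\int_{J_{u_n}\cap A}\gamma(x,[u_n],\nu_{u_n})\,d\mathcal H^{d-1}$$
along $SBV$ sequences with $u_n\to u$ in measure and $\nabla u_n\rightharpoonup G$. Under the stated assumptions it belongs to $\mathfrak F^p_\star$ after adding a multiple of $\mathcal L^d$ [DF, Theorem "Relaxation I"]. The assumptions imply $c|\xi|^p-C\le\Psi\le C(1+|\xi|^p)$, $\gamma\le C|\zeta|$, and subadditivity of $\gamma$ in $\zeta$.

Let $u_n$ be optimal for $(u,0)$ in a ball $A$, and let $p>1$. Alberti's theorem [A1] gives $w_n\in SBV(A;\mathbb R^k)$ with $\nabla w_n=\nabla u_n$ and $|Dw_n|(A)\le C\|\nabla u_n\|_{L^1(A)}$. Choose piecewise constant $z_n$ with $z_n-w_n\to0$ in $L^1$ and $|Dz_n|(A)\le C|Dw_n|(A)$.

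Then $v_n=2(u_n-w_n+z_n)$ tends to $2u$, and $\nabla v_n=0$. Subadditivity and Young's inequality give
$$\mathcal E(v_n,A)\le2\mathcal E(u_n,A)+C\|\nabla u_n\|_{L^1(A)}+C\mathcal L^d(A)\le(2+\varepsilon)\mathcal E(u_n,A)+C_\varepsilon\mathcal L^d(A).$$
If $p=1$ and $\Psi$ satisfies (1.5), the same final bound holds for $v_n=2u_n$. Hence $(I^p_\star)^c(2u,0)\le2(I^p_\star)^c(u,0)$, and there are no defects. ∎

## 9. Sharpness

**The measure $\mu$ is necessary.** This phenomenon goes back to [BB, BD]. Let $c$ be the Cantor function on $(0,1)$, and put $F(u)=|Du|+(Du-Dc)^+$. Then (H1)–(H4) hold, but $F^c(tc)=(t+(t-1)^+)Dc$ is not linear in $t\ge0$.

**Hypothesis (H4) cannot be dropped from Theorem A.** For $s\in[1/4,1/3]$, let $\mu_s$ be the measure on $(0,1)$ whose binary digits are independent and equal $0$ with probability $s$. These are mutually singular Cantor measures. Put $\Theta(x,s)=\mu_s((0,x))$, extended continuously by constants in $s$.

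The function $\Theta(x,s)$ is a series whose $n$‑th term is zero or a product of $n$ factors $s$ or $1-s$. So it is Lipschitz in $s$, uniformly in $x$. It is also nondecreasing in $x$. Hence $D[\Theta(x,w)]\ge-C|Dw|$ for $w\in BV(0,1)$. It follows that
$$F(u)=|Du|+\big(D[u_1-\Theta(x,u_2)]\big)^+$$
satisfies (H1)–(H3) on $BV((0,1);\mathbb R^2)$.

Any finite measure $\mu$ is singular to some $\mu_s$. For $u=(b+t\Theta(\cdot,s),s)$ we have $F(u)=(t+(t-1)^+)\mu_s$. Suppose a Borel density $h(x,\tilde u,\cdot)$ represented the $\mu$‑singular part. Take $t=1$ and $t=2$, and apply Fubini's theorem in $(x,b)$. Then $h(x,(b,s),e_1)$ equals both $1$ and $3/2$ for $\mu_s\otimes\mathcal L^1$‑a.e. $(x,b)$, which is impossible.

**In $BD$, the Cantor density is not determined by $f$ and $g$.** We use an iterated laminate; compare [CFI]. Choose smooth probability densities $p_n,q_n$ on $(0,1)$, with decreasing compact supports whose measures tend to zero. Let $A_n,B_n$ be the primitives of $p_{n+1}-p_n$ and $q_{n+1}-q_n$ that vanish at $0$. By concentrating first $p_n$ and then $q_n$ on sufficiently fine grids, we can arrange that
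$$\|A_n\|_\infty(1+\|q_n'\|_{L^1})+\|B_n\|_\infty(1+\|p_{n+1}'\|_{L^1})\le2^{-n}.$$
Then $p_n,q_n$ converge to probability measures $p,q$ with Lebesgue null supports. On $(0,1)^2$ put
$$u(x)=\sum_{n\ge1}\big(p_{n+1}(x_1)B_n(x_2),\ A_n(x_1)q_n(x_2)\big).$$
We have $\partial_1u_1,\partial_2u_2\in L^1$ and $\partial_2u_1+\partial_1u_2=p\otimes q-p_1\otimes q_1$. So $u\in BD$, and $Eu$ charges the compact null set $Y=\operatorname{spt}p\times\operatorname{spt}q$.

Both coordinate projections of $Y$ are null. By the area formula, $Y$ meets every rectifiable curve in zero length. The functional $F(v)=(2-\chi_Y)|Ev|$ satisfies (H1)–(H4), because its weight is lower semicontinuous. It agrees with $2|Ev|$ on $SBD$, but not at $u$. Thus two 1‑homogeneous functionals can have the same bulk and jump parts and different Cantor parts. By Theorem A, this cannot happen in $BV$ for 1‑homogeneous functionals invariant under adding constants.
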